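\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{The optimal Noether inequality for global 2-forms on algebraic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that nonsingular projective 3-folds $X$ of general type satisfy $\vol(X)\geq \frac{35}{8}h^0(X,\Omega_X^2)-c$ for an absolute constant $c$, and that the slope $\frac{35}{8}$ is optimal.
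\end{abstract}
\maketitle

\section{\bf Introduction}
The ground field is $\bC$. A basic task in the geography of varieties of general type is to bound the canonical volume $\vol(X)$ from below by the birational invariants $h^{k,0}(X)=h^0(X,\Omega_X^k)$. For forms of top degree, the best inequalities are known up to dimension 3.
\medskip

\centerline{\underline{Table 1}}
\medskip
\begin{center}
\begin{tabular}{l|l}
\hline\hline
$\dim X=1$ & $\vol(X)=2h^{1,0}-2$;\\
\hline
$\dim X=2$ & $\vol(X)\geq 2h^{2,0}-4$ (M. Noether);\\
\hline
$\dim X=3$ & $\vol(X)\geq \frac43h^{3,0}-\frac{10}{3}$ (\cite{CCJ, CHJ}).\\
\hline\hline
\end{tabular}
\end{center}
\medskip

For forms of lower degree, M. Chen and Z. Jiang showed that inequalities of the same shape exist.
\medskip

\noindent{\bf Theorem 0}. (\cite{CJ}) {\em Given $0<k\leq n$, there are positive numbers $a_{n,k}$ and $b_{n,k}$ such that $\vol(X)\geq a_{n,k}h^{k,0}(X)-b_{n,k}$ for every nonsingular projective $n$-fold $X$ of general type.}
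\medskip

This raises the problem of finding the best slope $a_{n,k}$. We solve it for 2-forms on 3-folds, where to our knowledge it was open.

\begin{thm}\label{main}
There is a constant $c$ such that every nonsingular projective 3-fold $X$ of general type satisfies
$$\vol(X)\geq \frac{35}{8}\,h^{2,0}(X)-c.$$
The slope is optimal: there are 3-folds of general type with $h^{2,0}$ arbitrarily large and $\vol\leq\frac{35}{8}(h^{2,0}+1)$.
\end{thm}

The slope is governed by 3-folds with a pencil of surfaces, for which the inequality is explicit.

\begin{thm}\label{fib}
Let $X$ be a nonsingular projective 3-fold of general type with a fibration onto a curve, and let $F_0$ be the minimal model of a general fiber. Then
$$\vol(X)\geq \frac{35}{8}\big(h^{2,0}(X)-p_g(F_0)-q(F_0)\big)-18K_{F_0}^2.$$
\end{thm}

J. A. Chen and Hacon \cite{CH} bounded $\chi(\OO_X)$ by a multiple of the volume. As $\chi(\OO_X)\leq 1+h^{2,0}(X)$, Theorem \ref{main} has the following consequence.

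\begin{cor}
There is a constant $c'$ such that $\chi(\OO_X)\leq\frac{8}{35}\vol(X)+c'$ for every nonsingular projective 3-fold $X$ of general type.
\end{cor}

\begin{rem}
(1) The extremal 3-folds are fibered by isotrivial surfaces with $K^2=2$ and $p_g=q=1$, of the kind studied by Mistretta and Polizzi \cite{MiP}. The number $\frac{35}{8}=6(1-\frac{13}{48})$ comes from a single singular fiber of their Albanese pencil (see Lemma \ref{moment}).

(2) Our argument does not give a value for $c$.
\end{rem}

The following notation is used below:
\begin{itemize}
\item[$\diamond$] ``$\equiv$'' is numerical equivalence, and $\vol_{X|F}$ is the restricted volume;
\item[$\diamond$] $|\Delta|$ is the Euclidean volume of a convex body $\Delta$;
\item[$\diamond$] $a_+=\max\{a,0\}$ and $\mathbf 1=(1,\ldots,1)$, while $e_1,e_2,\ldots$ are the standard basis vectors.
\end{itemize}

\section{\bf Preliminaries}

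\subsection{Set up}
Let $X$ be a nonsingular projective 3-fold of general type. Both $\vol(X)$ and $h^{2,0}(X)$ are birational invariants, so we blow up $X$ whenever it is convenient. In particular we write $K_X=L+E_0$, where $L$ is the pull-back of the canonical divisor of a minimal model and $E_0\geq0$ is exceptional. Thus $\vol(X)=L^3$. Since $|61K_X|$ is birational (\cite{CC}), a curve $C$ through a very general point satisfies
\begin{equation}\label{61}
(L\cdot C)\geq 1/61.
\end{equation}

We identify $\Omega_X^2$ with $T_X\otimes K_X$. A nonzero 2-form $\omega$ then defines a foliation $\FF$ of rank one with $K_X\sim K_\FF+\dv(\omega)$, where $\dv(\omega)$ is the divisorial part of the zero scheme of $\omega$.

\subsection{\bf Technical inequalities}\label{tech}
Let $f:X\to B$ be a fibration onto a curve, $F$ a very general fiber and $\sigma:F\to F_0$ the contraction onto its minimal model. Set $\kappa=K_{F_0}^2$. If $D-tF$ is big for $0\leq t<\mu$, then by \cite[Section 4]{LM}
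\begin{equation}\label{int}
\vol(D)-\vol(D-\mu F)=3\int_0^\mu\vol_{X|F}(D-tF)\,dt.
\end{equation}

\begin{lem}\label{ext}
Let $(X,\Theta)$ be a klt pair and $P$ a nef $\bQ$-divisor. Then
$$\vol_{X|F}(K_X+\Theta+P+6F)=\vol\big((K_X+\Theta+P)|_F\big).$$
\end{lem}
\begin{proof}
By continuity we may take $P$ ample, and then absorb it into $\Theta$. Let $(X',\Theta')$ be a minimal model of $(X,\Theta)$ over $B$. By \cite{Ka}, each $(K_{X'}+\Theta')$-negative extremal ray contains a curve of degree $\geq-6$, and this curve is not in a fiber. So $K_{X'}+\Theta'+6F$ is nef, which gives the equality.
\end{proof}

Take $\Theta=P=0$ and let $N$ be the pull-back of $K_{X'}+6F$. Then $N$ is nef, $N|_F=\sigma^*K_{F_0}$, and $K_X+6F-N$ is effective and exceptional over $X'$. By (\ref{int}),
\begin{equation}\label{N}
\vol(X)\geq N^3-18\kappa.
\end{equation}
If $\vol(X)>18(L^2\cdot F)$, then $K_X-6F$ is big by (\ref{int}). Comparing the restricted volumes of $2K_X$ and $K_X+6F$, we get in this case
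\begin{equation}\label{kappa}
\kappa\leq 4(L^2\cdot F).
\end{equation}
This is a variant of the restriction inequality of Chen and Zhang \cite[Corollary 2.5]{CZ}.

\subsection{\bf Initial terms}
Order $\bZ^n$ first by total degree and then lexicographically. In local coordinates, give the monomial $z^\alpha$ the weight $\alpha$, and give $\partial_j=\partial/\partial z_j$ the weight $-e_j$. The {\it initial term} of a vector-valued function, or of a vector field, is its nonzero part of least weight. This weight is called its {\it value}.

\begin{lem}\label{der}
Let $V$ be a finite-dimensional space of holomorphic vector-valued functions, or of vector fields, on a polydisc. At a very general point, the span of the initial terms of $V$ is stable under each $\partial_i$.
\end{lem}
\begin{proof}
Near a very general point, the elements with value $\geq\alpha$ at $x$ form a vector bundle as $x$ varies. So an element $\theta$ of value $\alpha$ extends to a family $\theta_x\in V$ of elements with value $\geq \alpha$ at $x$. The derivative $\partial\theta_x/\partial x_i\in V$ has no term of weight $<\alpha-e_i$, and its part of weight $\alpha-e_i$ is $-\partial_i$ applied to the initial term of $\theta$.
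\end{proof}

\subsection{\bf Other required results}

\begin{thm}\label{CP} (Campana--P\u aun \cite{CP})
If $Y$ is nonsingular projective and $K_Y$ is pseudo-effective, then every torsion-free quotient of $(\Omega^1_Y)^{\otimes m}$ has pseudo-effective determinant.
\end{thm}

\begin{thm}\label{MMP} (McQuillan--Panazzolo \cite{McP}, Cascini--Spicer \cite{CS})
Let $\FF$ be a foliation of rank one on a nonsingular projective 3-fold $X$ which is not uniruled. There are a birational morphism $X_1\to X$, such that $\FF$ has canonical singularities on $X_1$, and a $K_\FF$-minimal model program $X_1\dashrightarrow X_2$, such that $K_\FF$ is nef on $X_2$. Both models are projective, $\bQ$-factorial and klt, and each contracted extremal ray is spanned by a curve tangent to $\FF$.
\end{thm}

\begin{thm}\label{HK} (Hwang--Keum \cite{HK})
There is a constant $c_0>0$ with the following property. Let $H$ be an ample divisor on a projective 3-fold, with Seshadri constant $\epsilon$ at a very general point. If $\epsilon^3<c_0H^3$, then the 3-fold is birationally fibered by curves or surfaces $Y$ with $(H^{\dim Y}\cdot Y)=\epsilon^{\dim Y}$.
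\end{thm}

\begin{thm}\label{surf} (\cite{De} with Beauville's appendix, \cite{Ca}, \cite{CMP})
Let $F_0$ be a minimal surface of general type with $q>0$.
\begin{itemize}
\item[(1)] $K^2\geq2p_g\geq 2q$. Also $p_g\geq 2q-4$, with equality only for the product of a curve of genus $2$ and a curve of genus $q-2$.
\item[(2)] If $F_0$ is fibered over a curve of genus $b$, then $K^2\geq8(b-1)$.
\item[(3)] If $K^2=2p_g$, then $p_g=q\leq4$. For $q=1$, the canonical model is a flat double cover of a $\bP^1$-bundle over the Albanese curve, branched along a curve of degree $6$ on the fibers. For $q=2$, it is a double cover of the Albanese surface. For $q=3$, $F_0$ is the symmetric square of a curve of genus $3$. For $q=4$, $F_0$ is a product of two curves of genus $2$.
\end{itemize}
\end{thm}

\section{\bf Proof of the main theorem}

\subsection{\bf Part one. Pencils of surfaces}\hfill

Keep the notation of \ref{tech}. Write $\bar D=D|_F$, $K=\bar N$ and $q=q(F)$. Let $W$ be the space of 2-forms on $X$ which restrict to zero on one, hence on every, smooth fiber. Near $F$, a form $\omega\in W$ can be written as $dt\wedge\eta$, where $t$ is a coordinate on $B$. Thus it induces a 1-form $\eta\in H^0(\Omega_F^1)$.

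Fix another smooth fiber $F'$, and set $W_j=\{\omega\in W\mid\dv(\omega)\geq jF'\}$. Let $r(j)$ be the dimension of the image of $W_j$ in $H^0(\Omega^1_F)$. By semicontinuity, $\dim W_j/W_{j+1}\leq r(j)$. Hence
\begin{equation}\label{d}
h^{2,0}(X)\leq p_g(F)+q+d,\qquad\text{where } d=\sum_{j\geq1}r(j).
\end{equation}
In view of (\ref{N}), Theorem \ref{fib} follows once we show $N^3\geq\frac{35}{8}d$. We may assume $d>0$, so that $q>0$ and $\kappa\geq2$. Let $\mu$ be the largest integer with $W_\mu\neq0$.

For a prime divisor $\Gamma$ over $F_0$, let $A(\Gamma)$ be its log discrepancy. For a 1-form $\eta\neq0$, set $Z_\eta=\dv(\eta)-K_{F/F_0}$. The coefficient of $\Gamma$ in $Z_\eta$ is $\ord_\Gamma\eta+1-A(\Gamma)$.

\begin{lem}\label{nef}
Let $0\neq\omega\in W_j$ induce $\eta$. On every sufficiently high model of $X$ one has
$$N\equiv P+jF+Z$$
with $P$ nef and $Z\geq0$. Here $\bar P$ is the positive part of $K-Z_\eta$, and $\bar Z-Z_\eta$ is effective and supported on rational curves. Moreover
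\begin{equation}\label{A}
2(K\cdot\bar P)\geq\kappa+\bar P^2\qquad\text{and}\qquad N^3\geq\tfrac32\kappa j.
\end{equation}
\end{lem}
\begin{proof}
The foliation $\FF$ of $\omega$ is tangent to the fibers of $f$, so the program in Theorem \ref{MMP} runs over $B$. We may assume that $X$ dominates $X_1$ and $X_2$. Then $K_\FF=P+G$, where $P$ is the pull-back of a nef divisor on $X_2$ and $G\geq0$ is exceptional over $X_2$. The restriction $K-Z_\eta\equiv\bar P+\bar G$ is a Zariski decomposition. The components of $\bar G$ are rational, since a general fiber of $X_2\to B$ is klt. The nef divisor $P+jF'$ is dominated by a member of $|K_X+6F|_\bQ$. By the negativity lemma it is dominated by a member of $|N|_\bQ$, and this defines $Z$.

The form $\eta$ pulls back to zero on each component of $\bar Z$. So $\bar Z$ is orthogonal to the nonzero nef class $\sqrt{-1}\,\eta\wedge\bar\eta$, and $(K-\bar P)^2\leq0$ by the Hodge Index Theorem. This is the first inequality. For the second,
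\begin{align*}
N^3\geq N^3-P^3&=(jF+Z)(N^2+NP+P^2)\\
&\geq j\big(\kappa+(K\cdot\bar P)+\bar P^2\big)\geq\tfrac32\kappa j.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{half}
Let $\eta_0,\eta_1$ be 1-forms on $F_0$ with $\eta_0\wedge\eta_1\neq0$. Set $R=\sigma^*\dv(\eta_0\wedge\eta_1)$ and $\eta'=\eta_1+\lambda\eta_0$. If $\lambda\in\bC$ is very general, then $Z_{\eta'}\leq\frac12R$ on every model $F$ of $F_0$.
\end{lem}
\begin{proof}
Otherwise the offending prime divisors $\Gamma_\lambda$ form a family over some disc $\Lambda\subset\bC$. They are then the fibers of a divisor $\Gamma$ over $F_0\times\Lambda$ with the same log discrepancy $A$. Set $n=\ord_{\Gamma_\lambda}\eta'+1$, so that $n-A>0$. There is a local function $g$ on $F_0\times\Lambda$ which is a primitive of $\eta'$ for each $\lambda$ and has order $n$ along $\Gamma$. Its derivative $g_0=\partial g/\partial\lambda$ is a primitive of $\eta_0$.

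By Cramer's rule, the lift of $\partial/\partial\lambda$ has a pole of order at most $A-1$ along $\Gamma$. Hence $\ord_\Gamma g_0\geq n-A$. Computing the order of $dg\wedge dg_0$ on a fiber, we get
$$\ord_{\Gamma_\lambda}R+A-1\geq n+(n-A)-1.$$
Thus $\ord_{\Gamma_\lambda}R\geq2(n-A)$, a contradiction.
\end{proof}

\begin{prop}\label{k3}
If $\kappa\geq3$, then $N^3\geq\frac{35}{8}d$.
\end{prop}
\begin{proof}
We have $d\leq r(0)\mu$, so (\ref{A}) suffices when $\kappa\geq3r(0)$. By the Castelnuovo--de Franchis theorem and Theorem \ref{surf}(2), a space of 1-forms on $F$ with zero wedge products has dimension at most $\lfloor1+\kappa/8\rfloor\leq\kappa/3$. We may therefore assume that $\kappa<3q$, and that some $W_j$ induces two 1-forms with nonzero wedge product. Let $\mu'$ be the largest such $j$, and set $r=\max\{1,r(\mu'+1)\}$. Then
\begin{equation}\label{dr}
d\leq r\mu+(q-r)\mu',\qquad r\leq1+\kappa/8.
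\end{equation}

Pick $0\neq\omega\in W_\mu$ and $\omega_1\in W_{\mu'}$ inducing $\eta$ and $\eta_1$ with $\eta\wedge\eta_1\neq0$. Take the pair $(\lambda,F)$ very general, and apply Lemma \ref{nef} to $\omega$ and to $\omega'=\omega_1+\lambda\omega$. We get
$$N\equiv P+\mu F+Z\equiv P'+\mu'F+Z'.$$
By Lemma \ref{half}, the nef divisor $K-\frac12R\equiv\frac12K$ is dominated by $K-Z_{\eta'}$, hence by its positive part $\bar P'$. So $\bar P'^2\geq\frac12(K\cdot\bar P')$. With (\ref{A}), this gives $(K\cdot\bar P')\geq\frac23\kappa$ and $\bar P'^2\geq\frac13\kappa$.
\medskip

{\bf Case (I). $\kappa>2q$.} We have
$$N^3\geq\mu'\big(\kappa+(K\cdot\bar P')\big)+(N\cdot P'^2)\geq\tfrac53\kappa\mu'+\mu\bar P'^2\geq\tfrac13\kappa(\mu+5\mu').$$
Use this bound for $\mu'\geq\frac7{10}\mu$, and use (\ref{A}) for $\mu'\leq\frac7{10}\mu$. By (\ref{dr}) and linearity, it is enough to check the values $\mu'=\frac7{10}\mu$ and $\mu'=\mu$, that is,
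$$21r+49q\leq24\kappa\qquad\text{and}\qquad35q\leq16\kappa.$$
By Theorem \ref{surf}, the pair $(q,\kappa)$ is one of
$$(2,5),\ (3,7),\ (3,8),\ (4,11),\ (5,13),\ (5,14),\ (6,17).$$
Both inequalities hold for each pair, since $r\leq\lfloor1+\kappa/8\rfloor$.
\medskip

{\bf Case (II). $\kappa=2q$.} Here $2\leq q\leq4$ and $r\leq q/2$. A component of $\bar Z'$ is either rational, or comes from a curve on $F_0$ in the zero locus of $\eta'$. A curve of the second kind lies in $R$. As $\lambda$ is general, it lies in the zero loci of both $\eta$ and $\eta_1$. On the three kinds of surfaces in Theorem \ref{surf}(3), rational curves and curves of common zeros of $\eta$ and $\eta_1$ are $(-2)$-curves. Hence $(K\cdot\bar P')=\kappa$ and $\bar P'^2\geq\frac12\kappa$.

Also $\eta$ pulls back to zero on the components of $\bar Z$ and $\bar Z'$. So $(\bar P-\bar P')^2\leq0$, which gives $(\bar P\cdot\bar P')\geq\frac14\kappa$. Therefore
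\begin{align*}
N^3&\geq\kappa\mu'+(N^2\cdot P')\geq\kappa\mu'+\mu\big((K\cdot\bar P')+(\bar P\cdot\bar P')\big)\\
&\geq2q\mu'+\tfrac52q\mu\geq\tfrac94q(\mu+\mu')\geq\tfrac92d.\qedhere
\end{align*}
\end{proof}

Now assume $\kappa=2$. Then $p_g(F)=q=1$ and $d=\mu$. Take $N\equiv P+\mu F+Z$ as in Lemma \ref{nef}, and let $a:F\to E$ be the Albanese map. The divisor $\bar Z$ lies in fibers of $a$. For sufficiently divisible $m$, consider the vector bundles
$$\mathcal P_m=a_*\OO_F(m\bar P)\subseteq\mathcal L_m=a_*\OO_F(mK)$$
of rank $2m-1$. At a point $o\in E$ with local coordinate $z$, write
$$(\mathcal L_m/\mathcal P_m)_o\cong\bigoplus_{j=1}^{2m-1}\OO_{E,o}/(z^{mw_j}).$$
We call the numbers $w_j$ the {\it weights at $o$}.

\begin{lem}\label{moment}
As $m\to\infty$, the distribution of the weights at $o$ converges to that of a function $w_o:[0,1]\to[0,1]$, and
$$\sum_{o\in E}\int_0^1w_o(p)^2\,dp\leq\frac{13}{48}.$$
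\end{lem}
\begin{proof}
By Riemann--Roch, $\deg\mathcal L_m=m^2+O(m)$ and $\deg\mathcal P_m=\frac12m^2\bar P^2+O(m)$. Hence
\begin{equation}\label{mean}
\lim_{m\to\infty}\sum_o(\text{mean of the weights at }o)=\frac{2-\bar P^2}{4}\leq\frac12.
\end{equation}

Over $o$, the canonical model is $y^2=\Phi(x,z)$ with $\Phi$ a sextic in $x$. A basis of $\mathcal L_m$ is given by the monomials $x^j$ ($j\leq m$) and $yx^j$ ($j\leq m-3$). By Lemma \ref{nef}, a local section $s$ lies in $\mathcal P_m$ if and only if $v(s)\geq m(1-A(v))$ for every divisorial valuation $v$ normalized by $v(z)=1$. Such a $v$ lies over the Gauss valuation of a disc $\{\ord_z(x-c)\geq \tau\}$ in a chart of the $x$-line, where $c$ is a Puiseux series and $\tau\geq0$. The Hurwitz formula gives
$$1-A(v)=\tfrac12v(\Phi)-\tau.$$
As the disc shrinks, $v(s)$ is a concave non-decreasing function of $\tau$ for a polynomial $s$ in $x$. Meanwhile $1-A(v)$ has slope $\frac k2-1$, where $k$ is the number of roots of $\Phi$ in the disc. The conditions are invariant under $y\mapsto-y$, and the factor $y$ does not affect the limit. So we only need to consider polynomials in $x$.

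If $z$ divides $\Phi$, the disc with $\tau=0$ shows that all weights are at least $\frac12$ in the limit. Then (\ref{mean}) forces $w_o=\frac12$, and no other point contributes. The sum equals $\frac14$ in this case, which we now exclude.

Only roots of $\Phi(x,0)$ of multiplicity $n\geq3$ impose conditions. Given such a root, change $x$ so that the $n$ corresponding roots of $\Phi$ have sum zero, and let $\rho>0$ be the least of their orders in $z$. The denominator $b$ of $\rho$ is at most $n$. The disc $\{\ord_zx\geq\rho\}$ has $1-A=(\frac n2-1)\rho$, which is less than $1$. Its condition alone gives the monomial $x^{pm}$ the weight
\begin{equation}\label{w}
w(p)=\rho\,\big(\tfrac n2-1-p\big)_+ .
\end{equation}
If a fiber has two triple roots, we move the centers of their discs to $0$ and $\infty$, and the two functions (\ref{w}) have disjoint supports. Thus (\ref{w}) is a lower bound for the weights. With $M_i=\int_0^1w^i\,dp$, we get the following values; the last two bounds on $\rho$ come from (\ref{mean}).
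\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
$n$ & range of $\rho$ & $M_1$ & $M_2$\\
\hline
$3$ & $\rho\leq3/2$ or $\rho=5/3$ & $\rho/8$ & $\frac83M_1^2$\\
$4$ & $\rho\leq3/4$ & $\rho/2$ & $\frac43M_1^2$\\
$5$ & $\rho\leq1/2$ & $\rho$ & $\frac{13}{12}M_1^2$\\
$6$ & $\rho\leq1/3$ & $3\rho/2$ & $\frac{28}{27}M_1^2$\\
\hline\hline
\end{tabular}
\end{center}

We claim that (\ref{w}) is exact in the limit. If $M_1=\frac12$, this follows from (\ref{mean}). Otherwise $b\geq n-2$. The coefficients of $z^\rho$ in the $n$ roots are not all equal, and are stable under multiplication by $b$-th roots of unity. So no three of them coincide, and each smaller disc contains at most two roots. Smaller discs therefore impose no new condition. Neither do larger discs, by concavity, nor discs without roots. This proves the claim.

We know that $\sum M_1\leq\frac12$. Unless $(n,\rho)=(3,\frac53)$, the table gives $M_2\leq\frac{13}{24}M_1$. So $\sum M_2\leq\frac{13}{48}$ if this exceptional type is absent. It has $M_1=\frac5{24}$ and $M_2=\frac{25}{216}$, so it occurs at most twice. If it occurs once, the other roots have $M_1\leq\frac7{24}$, hence $M_2\leq\frac12M_1$, and $\sum M_2\leq\frac{25}{216}+\frac7{48}<\frac{13}{48}$. If it occurs twice, then $\sum M_2\leq\frac{25}{108}+\frac83\cdot\frac1{144}=\frac14$.
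\end{proof}

\begin{prop}\label{k2}
If $\kappa=2$, then $N^3\geq\frac{35}{8}d$.
\end{prop}
\begin{proof}
We may assume that $Z$ has simple normal crossing support. Fix a rational number $s\in(0,1)$, and set $u=1-s$ and $t=s/u$. Then
$$N+tP+tZ\equiv u^{-1}(N-s\mu F).$$
Apply Lemma \ref{ext} to $\Theta=\min\{tZ,(1-\varepsilon)Z_{\rm red}\}$ and $tP$, and let $\varepsilon\to0$. Since $K_X+6F-N$ is exceptional over the relative minimal model, we get
$$\vol_{X|F}(N-s\mu F)\geq\vol(K-Z_s),$$
where a curve $\Gamma$ with coefficient $\zeta$ in $\bar Z$ has coefficient $(s\zeta-uA(\Gamma))_+$ in $Z_s$. As $\bar Z\geq Z_\eta$, we have $A(\Gamma)\geq\ord_\Gamma z-\zeta$. So this coefficient is at most $(\zeta-u\ord_\Gamma z)_+$.

It follows that a local section $g$ of $\mathcal L_m$ lies in $a_*\OO_F(m(K-Z_s))$ as soon as $z^{mu}g\in\mathcal P_m$. This amounts to $\sum_jm(w_j-u)_+$ conditions at each point $o$. Hence
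$$\vol(K-Z_s)\geq2-4\sum_o\int_0^1(w_o(p)-u)_+\,dp.$$
Integrating over $s$, we conclude from (\ref{int}) and Lemma \ref{moment} that
\[N^3\geq6\mu\Big(1-\sum_o\int_0^1w_o^2\,dp\Big)\geq\frac{35}{8}\mu.\qedhere\]
\end{proof}

Theorem \ref{fib} follows from (\ref{N}), (\ref{d}) and Propositions \ref{k3} and \ref{k2}.

\subsection{\bf Part two. Families of curves of bounded degree}\hfill

In this part and the next, $X$ runs through a sequence of 3-folds with $v=\vol(X)\to\infty$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence, and we freely drop finitely many of its terms.

Suppose that $\psi:X\to S$ is a fibration onto a nonsingular surface, whose very general fiber $C$ has degree $e=(L\cdot C)=O(1)$. Let $g\geq2$ be the genus of $C$, and set
$$T=\sup\{\mult_CD\mid0\leq D\sim_\bQ L\}.$$

\begin{lem}\label{pencil}
If $v=O(T)$, then $X$ is birationally fibered by surfaces $F$ with $(L^2\cdot F)=O(1)$.
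\end{lem}
\begin{proof}
There is a prime divisor $D$ with $k=\mult_CD\geq1$ and $(L^2\cdot D)\leq2kv/T=O(k)$. By the Hodge Index Theorem, $(L\cdot D^2)=O(k^2/v)$. Since $C$ is very general, $D$ moves together with $C$. Differentiating this family as in \cite{EKL}, we get a nonzero section of $\OO_D(D)$ which vanishes to order $k-1$ along $C$. So $(L\cdot D^2)\geq k(k-1)e$, and (\ref{61}) forces $k=1$.

Now $(L\cdot D^2)<\frac1{61}$. By (\ref{61}), two distinct members of the family cannot meet at a very general point. Hence the family is a pencil.
\end{proof}

Choose coordinates $z_1,z_2$ at $\psi(C)$. A section of a line bundle $M$ on $X$ has an initial term $z^\beta s$, where $\beta\in\bZ^2_{\geq0}$ and $s\in H^0(C,M)$. In the same way, an effective $\bQ$-divisor $D$ has a value $\beta$ and an initial divisor $D_C$ on $C$. We write $|\beta|=\beta_1+\beta_2$, and order the exponents of equal degree by $\beta_2$.

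\begin{lem}\label{lift}
Let $D\geq0$ be a $\bQ$-divisor with value $\beta\in\bZ^2_{>0}$, and let $M$ be a divisor such that $M-D$ is ample. For every nonzero $s\in H^0(C,K_C+M-\lfloor D_C\rfloor)$, some section of $K_X+M$ has initial term $z^{\beta-\mathbf1}s$.
\end{lem}
\begin{proof}
Let $\pi:Y\to X$ be the blow-up of $C$, with exceptional divisor $E\cong\bP^1\times C$, and let $C'\subset E$ be the curve $z_2=0$. Write $\pi^*D=|\beta|E+D'$ and $D'|_E=\beta_2C'+D''$, so that $D''|_{C'}=D_C$. For small $\varepsilon>0$,
$$\pi^*(K_X+M)-(|\beta|-2)E=K_Y+E+(1-\varepsilon)D'+H,$$
where $H=\pi^*(M-(1-\varepsilon)D)-\varepsilon|\beta|E$ is ample. Restricting to $E$ and subtracting $(\beta_2-1)C'$ gives
$$K_E+C'+(1-\varepsilon)D''+(H|_E-\varepsilon\beta_2C'),$$
and the last summand is ample because $\beta_1>0$. Now use Nadel vanishing and the adjoint ideal sequence (\cite[Chapter 9]{La}) twice. The first application extends $s$ to a section on $E$ which lies in $\mathcal J((1-\varepsilon)D'|_E)$ and has order $\beta_2-1$ along $C'$. The second extends this section to $Y$.
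\end{proof}

\begin{prop}\label{curves}
If $T=o(v)$, then $h^{2,0}(X)\leq(\frac29+o(1))v$.
\end{prop}
\begin{proof}
{\bf 0. Notation.} We may assume that the discriminant of $\psi$ is contained in a simple normal crossing divisor, and that the subsheaf $\mathcal E\subseteq\psi_*\omega_X^{\otimes2}$ generated by global sections is locally free.

Let $\Delta\subset\mathbb R^2$ be the closure of the set of values of effective $\bQ$-divisors $D\sim_\bQ K_X$. It is the projection of an Okounkov body of $K_X$ (\cite{LM}). Let $\phi(\beta)$ be the length of the fiber over $\beta$. Then $\phi$ is concave, $\phi\leq e$, and $v=6\int_\Delta\phi$. Since $K_X$ is big, the following holds:
\begin{itemize}
\item[$(*)$] if the coefficients of $z^\beta$ in the initial terms of $H^0(mK_X)$ form a linear system on $C$ whose moving part has degree $k$, then $\phi(\beta/m)\geq k/m$.
\end{itemize}
The body $\Delta$ lies in the triangle $\{\beta\geq0,\ |\beta|\leq T\}$. By Lemma \ref{der}, it is stable under decreasing the coordinates. So it contains the triangle $\{\beta\geq0,\ |\beta|\leq v/(6eT)\}$, whose size tends to infinity.
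\medskip

{\bf 1. Bicanonical sections.} Let $0<t<1$, and let $\beta$ be a lattice point in the interior of $t\Delta$. Choose $D_\beta\sim_\bQ tL$ with value $\beta$. Choose $G\geq0$ such that $L-\varepsilon G$ is ample for small $\varepsilon>0$. We apply Lemma \ref{lift} to $M=mK_X$ and $D=D_\beta+mE_0+\varepsilon G$.

First take $\beta=\mathbf1$, $t=o(1)$ and $m=62$. By (\ref{61}), the resulting system on $C$ is base point free. So $(*)$ gives $63e\geq2g-2+(62-t)e$. Hence $g=O(1)$ and $e=2g-2-o(1)$.

Next take $m=1$ and $t=\frac{2}{5(g-1)}$. Then $\deg D_C\leq\frac45+o(1)<1$. So every element of $z^{\beta-\mathbf1}H^0(2K_C)$ is the initial term of a section of $2K_X$. By $(*)$,
\begin{equation}\label{full}
\phi\big(\tfrac12(\beta-\mathbf1)\big)\geq2g-2\quad\text{for all interior lattice points $\beta$ of }\tfrac{2}{5(g-1)}\Delta.
\end{equation}

{\bf 2. The divisor $\psi^*K_S+\delta K_X$ is big for some $\delta=o(1)$.} By Step 1, $\mathcal E$ has rank $n=3g-3$, and its sections generate $j$-jets at $\psi(C)$ with $j\to\infty$. So the nef divisor $H=\det\mathcal E$ has degree at least $j$ on each curve through $\psi(C)$. It follows that $K_S+\frac3jH$ is pseudo-effective. Indeed, otherwise the minimal model program would give a covering family of curves $\gamma$ with $\frac3j(H\cdot\gamma)<-(K_S\cdot\gamma)\leq3$.

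The Wronskian along the fibers of $\psi$ is a nonzero section of
$$2nK_X+\tbinom n2(K_X-\psi^*K_S)-\psi^*H.$$
Add $\frac6j$ times this divisor to the pseudo-effective divisor $\psi^*\big((1+\frac6j\binom n2)K_S+\frac6jH\big)$. The sum is $\psi^*K_S+O(1/j)K_X$, which proves the assertion. As $C$ is very general, it is not contained in the stable base locus of $\psi^*K_S+\delta K_X$.

Set $\Delta'=\{\beta\in\Delta\mid\phi(\beta)\geq(1-\delta)(2g-2)\}$, $\rho=|\Delta|^{1/2}$ and $\rho'=|\Delta'|^{1/2}$. By concavity and the Brunn--Minkowski inequality,
\begin{equation}\label{vol2}
v\geq(4-o(1))(g-1)(\rho^2+\rho\rho'+\rho'^2).
\end{equation}

{\bf 3. The values of 2-forms.} The differential of $\psi$ sends a form $\omega\in H^0(T_X\otimes K_X)$ to a section $\bar\omega$ of $\psi^*\Omega_S^1\otimes(K_X-\psi^*K_S)$. The kernel of this map is $H^0(K_S)$. Let $A_0$ be the set of values of $H^0(K_S)$. The sheaf $\psi_*\omega_{X/S}$ is locally free and weakly positive (\cite{Ko, Vi}), and $|K_C|$ is base point free. So $(*)$ gives $A_0\subset\Delta'$.

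Suppose $\bar\omega\neq0$. Since $\omega$ is closed, $\bar\omega$ is closed for the Gauss--Manin connection. In a flat frame, $\bar\omega=d\Psi$ for a germ $\Psi$ with values in $H^1(C,\bC)$ and $\Psi(0)=0$. The initial term of $\Psi$ is $z^\beta\eta$ with $\eta\in H^0(K_C)$. Let $U_\beta$ be the space of all such $\eta$. Then
$$h^{2,0}(X)=\#A_0+\sum_\beta\dim U_\beta.$$

If $U_\beta\neq0$, then some $\bar\omega$ vanishes to order $|\beta|-1$ along $C$. On the blow-up $Y$ of $C$, it embeds the line bundle $(|\beta|-1)E-\pi^*(K_X-\psi^*K_S)$ into $\Omega^1_Y$. Theorem \ref{CP} and Step 2 give $|\beta|\leq3T+2$. So the points $\beta$ on the coordinate axes contribute only $O(T)=o(v)$.

Let $A_1=\{\beta\geq\mathbf1\mid U_\beta\neq0\}$. For $\beta\in A_1$, Lemma \ref{der} gives $U_\beta\subseteq U_{\beta-e_1}$. Take two forms corresponding to $z^\beta\eta$ and $z^{\beta-e_1}\eta'$, where $\eta,\eta'\in U_\beta$. Then $\bar\omega\wedge\bar\omega'$ is a section of $2K_X-\psi^*K_S$ with initial term
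$$\beta_2\,z^{2\beta-e_1-\mathbf1}\eta\eta'.$$
By Clifford's theorem, the moving part of $|U_\beta|$ has degree at least $2(\dim U_\beta-1)$. So Step 2 and $(*)$ show that the point $(2\beta-e_1-\mathbf1)/(2+\delta)$ lies in $\Delta$, and that
\begin{equation}\label{cliff}
\phi\Big(\frac{2\beta-e_1-\mathbf1}{2+\delta}\Big)\geq\frac{4(\dim U_\beta-1)}{2+\delta}.
\end{equation}
Multiplying $\bar\omega\wedge\bar\omega'$ by sections of $K_S$, we also see that $A_1+\frac12A_0$ lies within distance $O(1)$ of $\Delta$.
\medskip

{\bf 4. The count.} All the sets above have diameter $O(T)$, so numbers of lattice points may be replaced by areas with an error $o(v)$. We omit such errors. Set $a_i=(\#A_i)^{1/2}$. Then $a_0\leq\rho'$, and $a_1+\frac12a_0\leq\rho$ by the Brunn--Minkowski inequality. Hence
$$a_0^2+a_1^2\leq\rho^2-\rho a_0+\tfrac54a_0^2\leq\rho^2+\tfrac14\rho'^2.$$

If $g\geq3$, this is at most $\frac18v$ by (\ref{vol2}). Besides, (\ref{cliff}) gives $\sum_{\beta\in A_1}(\dim U_\beta-1)\leq\frac12\int\phi=\frac1{12}v$. Thus $h^{2,0}(X)\leq\frac5{24}v$.

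If $g=2$, then (\ref{cliff}) shows that at most $\rho'^2$ points have $\dim U_\beta=2$. So $h^{2,0}(X)\leq\rho^2+\frac54\rho'^2$. By (\ref{full}), the ratio $x=\rho'/\rho$ lies in $[\frac15,1]$. On this interval $4(1+x+x^2)\geq\frac92(1+\frac54x^2)$, and (\ref{vol2}) completes the proof.
\end{proof}

\subsection{\bf Part three. Large Seshadri constants}

\begin{prop}\label{fat}
If the Seshadri constant $\epsilon$ of $L$ at a very general point $x$ tends to infinity, then $h^{2,0}(X)\leq(\frac16+o(1))v$.
\end{prop}
\begin{proof}
Choose coordinates $z_1,z_2,z_3$ at $x$, and let $\Delta\subset\mathbb R^3_{\geq0}$ be the Okounkov body of $K_X$. Then $|\Delta|=v/6$, and $\Delta$ contains $\epsilon$ times the standard simplex. So the $O(1)$-neighborhood of $\Delta$ has volume $(1+o(1))|\Delta|$, and the same holds for $2\Delta$.

Using $dz_1\wedge dz_2\wedge dz_3$, we view $V=H^0(\Omega_X^2)$ as a space of vector fields near $x$. They are divergence free, because global 2-forms are closed. An initial term of weight $\alpha$ has the form $z^\alpha\sum_j\ell_jz_j\partial_j$. Let $V_\alpha\subset\bC^3$ be the space of the vectors $\ell$ which occur. Then $h^{2,0}(X)=\sum\dim V_\alpha$, and
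\begin{equation}\label{divfree}
\sum_j(\alpha_j+1)\ell_j=0\qquad\text{for }\ell\in V_\alpha.
\end{equation}

{\it Claim. If $\ell^{(1)}\in V_{\alpha^{(1)}},\ldots,\ell^{(l)}\in V_{\alpha^{(l)}}$ are linearly independent, then $\sum\alpha^{(i)}$ is within distance $O(1)$ of $2\Delta$.}

Let $\mathcal G\subseteq\Omega^2_X$ be the saturation of the subsheaf generated by $V$, and let $k$ be its rank. Since $V$ generates $\mathcal G$ at $x$, exactly $k$ of the fields $\partial_j$ are initial terms. With their help we may assume $l=k$. The wedge product of the corresponding forms is then a section of $\det\mathcal G$ with value $\sum\alpha^{(i)}+O(1)$. By Theorem \ref{CP}, $2K_X-\det\mathcal G$ is pseudo-effective. As $x$ is very general, the claim follows.

By the case $l=1$, the weights $\alpha$ with some coordinate $\leq0$ contribute $o(v)$. Set $A_k=\{\alpha\geq\mathbf1\mid\dim V_\alpha\geq k\}$. By (\ref{divfree}), $h^{2,0}(X)=\#A_1+\#A_2+o(v)$.

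Let $\alpha\in A_1$ and $0\neq\ell\in V_\alpha$, and choose $i$ with $\ell_i\neq0$. By (\ref{divfree}), $\ell$ is not proportional to $e_i$. By Lemma \ref{der}, $\ell'=\alpha_i\ell+\ell_ie_i$ lies in $V_{\alpha-e_i}$. The vectors $\ell$ and $\ell'$ are independent, so $\alpha$ is within $O(1)$ of $\Delta$. If moreover $\alpha'\in A_2$, then the plane $V_{\alpha'}$ does not contain $e_i$. So it contains a vector independent of $\ell$ and $\ell'$, and $\alpha+\frac12\alpha'$ is within $O(1)$ of $\Delta$.

Let $\Gamma_k$ be the convex hull of $(A_k\cup\{0\})+[0,1]^3$. Then $\Gamma_2\subseteq\Gamma_1$, and the Brunn--Minkowski inequality gives
\[\#A_1+\#A_2\leq|\Gamma_1|+|\Gamma_2|\leq|\Gamma_1+\tfrac12\Gamma_2|\leq(1+o(1))|\Delta|.\qedhere\]
\end{proof}

\subsection{\bf Part four. The extremal 3-folds}

\begin{prop}\label{ex}
For each positive multiple $\lambda$ of $4$, there is a 3-fold $X$ of general type with $h^{2,0}(X)\geq\lambda-1$ and $\vol(X)\leq\frac{35}{8}\lambda$.
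\end{prop}
\begin{proof}
Let $C$ be the genus $2$ curve $y^2=x^5-x$. A Sylow $2$-subgroup of ${\rm Aut}(C)\cong GL_2(\mathbb F_3)$ is
$$G=\langle a,b\mid a^8=b^2=1,\ bab=a^3\rangle,$$
where $a^2(x,y)=(-x,\sqrt{-1}\,y)$. The element $a^2$ has two fixed points, with tangent eigenvalues $\pm\sqrt{-1}$, and $a^4$ is the hyperelliptic involution. The commutator $[a,b]$ generates $\langle a^2\rangle$, and the coset $b\langle a^2\rangle$ consists of involutions.

Let $S\to\bP^1$ be the minimal Weierstrass model of $y^2=x(x-1)(x-t^{2\lambda})$, with zero section $\Sigma$. It has fibers of type $I_{4\lambda}$ over $0$ and $\infty$, and $2\lambda$ fibers of type $I_2$. So $\Sigma^2=-\lambda$, $K_{S/\bP^1}\sim\lambda F$ and $p_g(S)=\lambda-1$. Here and below, $F$ denotes a fiber over $\bP^1$.
\medskip

{\bf 1. A $G$-cover of $S$.} The vanishing cycles of the $I_2$ fibers are congruent modulo $2$. Choose standard generators $\alpha,\beta$ of the free group $\pi_1(F\setminus\Sigma)$ with $\beta$ in this class, and map them to $a,b\in G$. For each singular fiber, of type $I_k$ and with vanishing cycle $\gamma$, the element $\gamma^k$ maps to $1$. So the homomorphism is invariant under monodromy.

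Remove a smooth fiber, and take base points along a push-off of $\Sigma$ over the remaining affine line. The homomorphism then extends, and sends the meridians of the singular fibers to $1$. As $\Sigma^2=-\lambda$, the meridian of the removed fiber goes to $[a,b]^{\pm\lambda}=1$. We obtain a normal $G$-cover $D\to S$ which is branched only along $\Sigma$ and over singular points of $S$. The preimage of $\Sigma$ is $4R$, where $R=R_1+\cdots+R_4$ is a disjoint union of sections in the smooth locus, with stabilizer $\langle a^2\rangle$. Thus
$$R_i^2=-\tfrac\lambda4,\quad K_{D/\bP^1}\equiv\lambda F+3R,\quad(K_{D/\bP^1}\cdot R_i)=\tfrac\lambda4,\quad K_{D/\bP^1}^2=15\lambda.$$

{\bf 2. The 3-fold.} For each $i$, there is one fixed point $p_i\in C$ of $a^2$ such that $a^2$ acts by a scalar on the normal bundle of $R_i\times\{p_i\}\subset D\times C$. Let $Y\to D\times C$ be the blow-up of these four curves, with exceptional divisor $E$. Let $X$ be a resolution of $Y/G$. In codimension one, $Y\to Y/G$ is ramified only along $E$, with index $4$. So the relative canonical divisor of $Y/G$ over $\bP^1$ pulls back to
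$$H=K_{D/\bP^1}+K_C-2E\equiv(\lambda F+R)+K_C+2\tilde R,$$
where $\tilde R$ is the strict transform of $R\times C$. The first two summands are nef. On the $i$-th component of $\tilde R$, the divisor $H$ restricts to $\frac\lambda4F+K_C-2p_i$, which is nef. So $H$ is nef, and
$$H^3=6\cdot15\lambda-4\big(12\cdot\tfrac\lambda4+8\cdot\tfrac\lambda4\big)=70\lambda,\qquad(H^2\cdot F)=48-16=32.$$
Hence $\vol(X)\leq H^3/16=\frac{35}{8}\lambda$. Also $h^{2,0}(X)\geq p_g(S)=\lambda-1$.

A general fiber of $Y/G\to\bP^1$ has only singularities of types $A_1$ and $A_3$, and its canonical divisor is nef with self-intersection $2$. So $K_X+jF$ is big for $j\gg0$. On the other hand, $K_X-(\lambda-2)F$ is pseudo-effective by Theorem \ref{CP}, since it dominates the canonical divisor of the foliation given by $X\to S$. As $\lambda>2$, it follows that $K_X$ is big.
\end{proof}

\bigskip
\begin{proof}[{\bf Proof of Theorem \ref{m1x}}]
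The optimality is Proposition \ref{ex}. Suppose that no constant $c$ works. Then there is a sequence of 3-folds with
\begin{equation}\label{bad}
\tfrac{35}{8}h^{2,0}(X)-\vol(X)\to\infty.
\end{equation}
Threefolds of general type with bounded volume are birationally bounded (\cite{HM}), so $v=\vol(X)\to\infty$. We pass to subsequences freely.

Since $6>\frac{35}{8}$, Proposition \ref{fat} shows that the Seshadri constant of $L$ at a very general point is bounded. By Theorem \ref{HK}, applied to the canonical model, $X$ is birationally fibered by curves or by surfaces of bounded $L$-degree. In the case of curves, Proposition \ref{curves} rules out $T=o(v)$, since $\frac92>\frac{35}{8}$. So Lemma \ref{pencil} applies.

Thus in either case $X$ is birationally fibered by surfaces $F$ with $(L^2\cdot F)=O(1)$. By (\ref{kappa}), $K_{F_0}^2$ is bounded, and hence so are $p_g(F_0)$ and $q(F_0)$. Now Theorem \ref{fib} contradicts (\ref{bad}).
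\end{proof}
\makeatletter
\def\@currentlabel{\ref{main}}\label{m1x}
\makeatother

Two questions remain.

\begin{op}
(1) What is the least constant $c$ for which Theorem \ref{main} holds?

(2) What is the best slope $a_{n,n-1}$ in Theorem 0 for $n\geq4$?
\end{op}

\end{document}
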